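\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\DD}{\mathbf{D}^{1,2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}
\begin{document}

\title{Exact tail bounds from Stein's lemma and Malliavin calculus,
with application to suprema of non-Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viens showed that a one-sided bound on $G=\langle DX;-DL^{-1}X\rangle$ gives a
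one-sided Gaussian estimate for the tail of a centered random variable $X$ on
Wiener space. We find the best possible bounds on $\PP[X>z]$, at every level
$z$, under his pointwise hypotheses and under two-sided ones. When $G\geq1$,
the ratio of $\PP[X>z]$ to the normal tail has upper limit at least $1$. Its
lower limit is at least $1$ if $X$ is sub-Gaussian, and can be $0$ under any
weaker exponential moment condition. We then extend the upper bound to vectors.
If the matrix analogue of $G$ is at most the identity, then every convex
$1$-Lipschitz function of $X$ exceeds its Gaussian median by $z$ with
probability at most $1+O(z^{-2}\log z)$ times the normal tail, uniformly in the
dimension. As an application, the Borell--Sudakov--Tsirelson inequality holds
with asymptotic constant $1$ for a class of non-Gaussian fields.
\end{abstract}

\textbf{AMS MSC codes:} primary 60H07; secondary 60E15, 60G15

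\section{Introduction}

\subsection{Background and context}

Let $X\in\DD$ be centered. Nourdin and Peccati \cite{NP} connected Stein's
method with the Malliavin calculus through the random variable
\[
G:=\langle DX;-DL^{-1}X\rangle ,
\]
which equals $1$ when $X$ is a standard normal variable of the first chaos.
Write $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard normal density,
distribution function and tail. Building on the density formula of \cite{NV},
Viens \cite[Theorem 1.3]{V} proved the following.
\begin{itemize}
\item If $G\geq1$, then $\Var[X]$ is at least a universal constant. If $X$ also
has a moment of order $p>2$, then
$\limsup_{z\to\infty}\PP[X>z]/\bar\Phi(z)\geq(p-2)/p$.
\item If $G\geq1$, and $G\leq cX^2$ for large $X$ with $c<1$, then
$\PP[X>z]\geq\bar\Phi(z)/(2c+1)$ for large $z$.
\item If $G\leq1$, then $\PP[X>z]\leq(1+z^{-2})\bar\Phi(z)$ for all $z>0$.
\end{itemize}
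The remaining point of that theorem is Gaussian concentration under
$\|DX\|\leq1$. Its extremal cases are known from isoperimetry; see \cite{AJS}.

Eden and Viens \cite{EV} replaced the normal law by other reference laws,
including the Pearson family. Their bounds hold up to constant factors, and the
explicit lower ones need a growth condition. Saumard \cite{Sa} worked with
general Stein kernels. For a kernel at most $1$ he obtained
$\PP[X\geq z]\leq\E[X_+]e^{-z^2/2}/z$, which gives the bound $\varphi(z)/z$.
For vectors, Nourdin, Peccati and Viens \cite{NPV} proved that a bound on the
matrix analogue of $G$ implies a comparison with a Gaussian vector in the convex
order, and deduced Chernoff-type estimates. Ledoux, Nourdin and Peccati
\cite{LNP} gave moment bounds in terms of the Stein discrepancy.

These works leave three questions. What are the optimal bounds? Does $G\geq1$
alone force a Gaussian lower bound at all large levels? Does the upper bound,
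with its leading constant $1$, survive for norms and suprema in high dimension?
We answer all three.

The convex order cannot answer the third question, even on the line. Replace a
standard normal variable $N$ on $\{N>y\}$ by its conditional mean $z$. The
result is dominated by $N$ in the convex order, and has an atom at $z$ of mass
$\bar\Phi(y)\sim e\,\bar\Phi(z)$.

\subsection{Summary of results}

Hypotheses on $G$ are meant almost surely. For $s>0$ put
\[
M_s(z):=\frac{\bar\Phi(z/s)}{s\,\varphi(z/s)} .
\]

\begin{theorem}\label{scalar}
Let $X\in\DD$ be centered.
\begin{enumerate}
\item If $G\geq1$, then $\Var[X]\geq1$ and
\[
\ell:=\limsup_{z\to\infty}\PP[X>z]/\bar\Phi(z)\geq1,
\]
with $\ell=1$ only if $X$ is standard normal. Assume also one of the following:
$\ell<\infty$; or $\E[\exp(\varepsilon X_+^2)]<\infty$ for some
$\varepsilon>0$; or $G\leq cX^2$ on $\{X>z_0\}$ for some $c,z_0>0$. Then the
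upper limit is a limit, and $\PP[X>z]\geq\bar\Phi(z)$ for all large $z$.

\item If $G\geq1$ and $X\in L^p$ with $p\geq2$, then
$\PP[X>z]\geq(\varphi(z)/\|X\|_p)^{p/(p-1)}$ for all $z\geq0$. The exponent
cannot be lowered. Moreover, no condition $\E[e^{\omega(|X|)}]<\infty$ with
$\omega(x)=o(x^2)$ prevents $\liminf_{z\to\infty}\PP[X>z]/\bar\Phi(z)=0$.

\item Let $c,z>0$ with $cz^2\geq1$. If $G\geq1$, and $G\leq cX^2$ on $\{X>z\}$,
then
\[
\PP[X>z]\geq\frac{\varphi(z)}{\varphi(z)+(1+c)z\Phi(z)} .
\]

\item If $G\leq1$, then for every $z>0$,
\[
\PP[X\geq z]\leq\frac{\varphi(z)}{\varphi(z)+z\Phi(z)} .
\]

\item If $a^2\leq G\leq b^2$ with $0<a\leq b$, then for every $z\in\R$,
\[
\frac{M_b(z)}{M_b(z)+M_a(-z)}\leq\PP[X>z]\leq\frac{M_a(z)}{M_a(z)+M_b(-z)} .
\]
\end{enumerate}
The bounds in Points 3, 4 and 5 are best possible for every value of the
parameters and of $z$.
\end{theorem}

\begin{remark}\rm
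The bound in Point 3 is at least $\bar\Phi(z)/(1+c)$, and $c$ need not be less
than $1$. Since $\varphi(z)+z\Phi(z)>z$, the bound in Point 4 is smaller than
$\varphi(z)/z$, which is smaller than $(1+z^{-2})\bar\Phi(z)$. The two
inequalities $\Var[X]\geq1$ and $\ell\geq1$ also follow quickly from the convex
comparison of \cite{NPV}.

Viens \cite{V} asks whether $\|DX\|\geq1$ could serve in place of $G\geq1$. It
cannot: for a unit vector $h$, the variable
$\dist(W(h),\varepsilon\mathbf{Z})$ is bounded by $\varepsilon$ and its
derivative has norm $1$.
\end{remark}

For a centered vector $X=(X_1,\dots,X_n)$ with entries in $\DD$, put
$\Gamma_{ij}:=\langle DX_i;-DL^{-1}X_j\rangle$. We write $\Gamma\preceq\Id$ if
$\xi\cdot\Gamma\xi\leq|\xi|^2$ for all $\xi$. This says exactly that every unit
linear combination of the $X_i$ satisfies $G\leq1$. The matrix $\Gamma$ need
not be symmetric or positive. Let $Z$ be a standard Gaussian vector in $\R^n$.

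\begin{theorem}\label{vector}
There is a universal constant $C$ with the following property. Assume
$\Gamma\preceq\Id$. Let $f:\R^n\to\R$ be convex and $1$-Lipschitz, and let $m_f$
be the median or the mean of $f(Z)$. Then for all $z\geq2$,
\[
\PP[f(X)\geq m_f+z]\leq\Big(1+\frac{C\log z}{z^2}\Big)\bar\Phi(z).
\]
\end{theorem}

Theorem \ref{explicit} gives an explicit bound. Convexity is necessary, as
$X=0$ and $f(x)=-|x|$ show for large $n$. By Point 4 of Theorem \ref{scalar},
the optimal factor for $n=1$ and $f(x)=x$ is $1+z^{-2}+O(z^{-4})$. So the
leading constant in Theorem \ref{vector} is optimal, and the correction is
optimal up to the logarithm. We do not know whether the logarithm can be
removed.

Section \ref{PRELIM} recalls the published results that we use, and Section
\ref{TOOLS} sets up Stein's equation and three lemmas. Section \ref{MAIN} states
more precise forms of the two theorems and proves them. Section \ref{APPL}
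contains the applications. The lemmas are proved in the Appendix.

\section{Preliminaries: Malliavin calculus and Gaussian geometry}\label{PRELIM}

We work with an isonormal Gaussian process $W$ on a Hilbert space $H$. The
derivative $D$, its domain $\DD$, and the pseudo-inverse $L^{-1}$ of the
Ornstein--Uhlenbeck generator are as in \cite{Nu}. The integration by parts
formula of \cite{NP} gives, for a centered vector $X$ with entries in $\DD$,
\begin{equation}\label{ibp}
\E[X\cdot\nabla u(X)]=\E[\mathrm{tr}(\Gamma\,\nabla^2u(X))]
\end{equation}
for all $u\in C^2(\R^n)$ with bounded first and second derivatives. Also
$\E[G]=\Var[X]$ when $n=1$. All our inequalities use only (\ref{ibp}). They
therefore hold for general Stein kernels, and the hypotheses may be placed on
$\E[G|X]$ or $\E[\Gamma|X]$.

Let $\gamma$ be the law of $Z$, and let $N$ be a standard normal variable. For a
closed set $B$, let $B_t:=\{x:\dist(x,B)\leq t\}$. For $0\leq\alpha\leq\pi/2$,
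put
\[
T_\alpha u(x):=\E[u(x\cos\alpha+Z\sin\alpha)],\qquad
\mathcal{N}_\alpha(B):=\int_BT_\alpha\one_{B^c}\,d\gamma .
\]
The operator $T_\alpha$ is symmetric on $L^2(\gamma)$. We use the following
classical facts.

\begin{description}
\item[(F1)] For $t\geq0$, $\Phi^{-1}(\gamma(B_t))\geq\Phi^{-1}(\gamma(B))+t$
(isoperimetry, \cite{B75,ST}). For $h\in\R^n$,
$\Phi^{-1}(\gamma(B+h))\geq\Phi^{-1}(\gamma(B))-|h|$ (the Neyman--Pearson
lemma).
\item[(F2)] If $B$ is convex, then $t\mapsto\Phi^{-1}(\gamma(B_t))$ is concave
on $[0,\infty)$ \cite{Eh}, and $T_\alpha\one_B$ is log-concave (Pr\'ekopa's
theorem).
\item[(F3)] Half-spaces minimize $\mathcal{N}_\alpha$ among sets of given measure
\cite{B85}. Explicitly, if $\gamma(B)=\Phi(x)$, then
\[
\mathcal{N}_\alpha(B)\geq\frac1{2\pi}\int_0^\alpha e^{-x^2/(1+\cos\beta)}\,d\beta .
\]
\item[(F4)] If $f$ is convex, the median of $f(Z)$ is at most its mean \cite{Kw}.
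\end{description}

\section{Tools: Stein's equation and the Ornstein--Uhlenbeck flow}\label{TOOLS}

\subsection{Stein's equation for a prescribed kernel}

Call a Borel function $k:\R\to(0,\infty)$ \emph{admissible} if $k$ and $1/k$ are
locally bounded and $|x|/k(x)$ has infinite integral on both half-lines. Set
\[
m_k(x):=c_k\exp\Big(-\int_0^x\frac{y\,dy}{k(y)}\Big),\qquad\rho_k:=m_k/k,
\]
where $c_k$ makes $\rho_k$ a probability density. Let $\mu_k$ be this law, $F_k$
its distribution function, and $S_k=1-F_k$. Since $m_k'=-x\rho_k$ and
$m_k(\pm\infty)=0$, the law $\mu_k$ is centered and
$m_k(x)=\int_x^\infty y\rho_k(y)dy$.

Fix $z\in\R$, and define
\[
f(x):=\begin{cases}S_k(z)F_k(x)/m_k(x),&x\leq z,\\
F_k(z)S_k(x)/m_k(x),&x>z.\end{cases}
\]
This function is locally Lipschitz. We fix the following version of its
derivative at every point:
\[
f'(x)=\begin{cases}
S_k(z)\,\dfrac{m_k(x)+xF_k(x)}{k(x)m_k(x)},&x\leq z,\\[3mm]
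-F_k(z)\,\dfrac{m_k(x)-xS_k(x)}{k(x)m_k(x)},&x>z.\end{cases}
\]
The two numerators are $\int(x-y)_+\mu_k(dy)$ and $\int(y-x)_+\mu_k(dy)$. Hence
\begin{equation}\label{signs}
f'>0\ \text{ on }(-\infty,z],\qquad f'<0\ \text{ on }(z,\infty).
\end{equation}
In particular $0\leq f\leq f(z)$ and $f'\in L^1(dx)$. For every $x$ we have
Stein's equation
\begin{equation}\label{stein}
k(x)f'(x)-xf(x)=S_k(z)-\one_{x>z}.
\end{equation}
The sign pattern (\ref{signs}) was found for smooth $k$ in \cite{EV}. We will
use it with a function $k$ that depends on $z$ and jumps there.

\subsection{Malliavin derivative tools}

For a centered $X\in\DD$ with law $\mu$, write
\[
S(x):=\PP[X>x],\qquad m(x):=\E[X\one_{X>x}]\geq0,\qquad g(x):=\E[G|X=x].
\]
The first lemma is the identity behind the formula of \cite{NV}, stated without
assuming a density.

\begin{lemma}\label{lemid}
We have $g\,d\mu=m\,dx$. Consequently $\E[Xf(X)]=\E[f'(X)g(X)]$ whenever $f$ is
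absolutely continuous and $f'\in L^1(dx)$, for any Borel version of $f'$.
\end{lemma}

The second lemma is the interpolation argument of \cite{NPV}. We need the
monotonicity near $\alpha=0$, and not only the comparison of the endpoints.

\begin{lemma}\label{lemflow}
Let a centered square-integrable vector $X$ and an integrable matrix $\Gamma$
satisfy (\ref{ibp}), and let $u$ be convex and Lipschitz. If
$\Gamma\preceq\Id$, then $\alpha\mapsto\E[T_\alpha u(X)]$ is nondecreasing on
$[0,\pi/2]$, and in particular $\E[u(X)]\leq\E[u(Z)]$. If $\Gamma\succeq\Id$,
both conclusions are reversed.
\end{lemma}

The third lemma places our examples on Wiener space. Let
$\mathcal{I}:=\varphi\circ\Phi^{-1}$.

\begin{lemma}\label{lemreal}
Let $k\geq1$ be admissible, and assume that $\mu_k$ has finite variance. The map
$q:=F_k^{-1}\circ\Phi$ is locally Lipschitz, and almost everywhere
\[
q'=\mathcal{I}(S_k(q))/\rho_k(q)\leq k(q).
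\]
If $\E[q'(N)^2]<\infty$ and $\|h\|=1$, then $X:=q(W(h))$ belongs to $\DD$, has
law $\mu_k$, and satisfies $G=k(X)$. By scaling, such an $X$ exists for every
Borel $k$ lying between two positive constants.
\end{lemma}

\section{Main results}\label{MAIN}

We state the scalar results, then the vector results, and prove all of them in
the last subsection.

\subsection{Results using Stein's equation}

The tail at $z$ increases with $G$ to the left of $z$, and decreases with $G$ to
the right of $z$. This solves the extremal problem for general envelopes.

\begin{theorem}\label{compare}
Let $X\in\DD$ be centered, $k$ admissible, and $z\in\R$. If $G\leq k(X)$ on
$\{X\leq z\}$ and $G\geq k(X)$ on $\{X>z\}$, then $\PP[X>z]\leq S_k(z)$. If both
hypotheses are reversed, so is the conclusion.

In particular, if $g_-(X)\leq G\leq g_+(X)$ with $g_\pm$ admissible, then
\[
S_{k_-}(z)\leq\PP[X>z]\leq S_{k_+}(z),\qquad
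k_\pm:=g_\pm\one_{(-\infty,z]}+g_\mp\one_{(z,\infty)} .
\]
Both bounds are attained in $\DD$ when $g_-\leq g_+$ lie between two positive
constants.
\end{theorem}

A large $G$ to the right of $z$ thus makes $\PP[X>z]$ small. This is why
$G\geq1$ alone gives no Gaussian lower bound at all large levels.

\begin{proposition}\label{counter}
\begin{enumerate}
\item Let $\omega$ be nondecreasing on $[0,\infty)$ with $\omega(x)=o(x^2)$.
There is a centered $X\in\DD$ with $G\geq1$, $\E[e^{\omega(|X|)}]<\infty$, and
$\liminf_{z\to\infty}S(z)/\bar\Phi(z)=0$.
\item Let $p\geq2$ and $\beta<p/(p-1)$. There is a centered $X\in\DD\cap L^p$
with $G\geq1$ and $\liminf_{z\to\infty}S(z)/\varphi(z)^\beta=0$.
\end{enumerate}
\end{proposition}

\subsection{Results using convex sets}

\begin{theorem}\label{explicit}
Assume $\Gamma\preceq\Id$. Let $A\subset\R^n$ be closed and convex with
$\gamma(A)\geq1/2$. Then for $1<r<z$,
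\begin{equation}\label{expl}
\PP[\dist(X,A)\geq z]\leq\frac{\varphi(z)}{z-1/r}\cdot
\frac{e^{z/r-1}}{1-e^{-(z^2-r^2)/2}} .
\end{equation}
\end{theorem}

The scalar argument rests on the fact that the Ornstein--Uhlenbeck drift at
level $x$ is $-x$. For $\dist(\cdot,A)$ the drift also contains the mean
curvature of the level sets, and we have no pointwise bound on it that is free
of the dimension. We therefore shrink $A_r$ to a convex set whose boundary has
the right drift everywhere. The next result says that this can be done while
keeping, up to an arbitrarily small error, the measure $\Phi(r)$ guaranteed by
isoperimetry.

\begin{proposition}\label{shrink}
Let $A\neq\R^n$ be closed and convex with $\gamma(A)\geq1/2$. Let $r>1$,
$\kappa:=r-1/r$, and $\kappa<r'<r$. For all small enough $\alpha>0$ there is a
closed convex set $K\subset A_r$ such that
\[
\gamma(K)\geq\Phi(r')\qquad\text{and}\qquad
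T_\alpha\one_K\geq\Phi(\kappa\alpha/2)\ \text{ on }K .
\]
\end{proposition}

For comparison, on the boundary of the half-space $\{x_1\leq\kappa\}$ the
corresponding value is $\Phi(\kappa\tan(\alpha/2))$. The set $K$ will minimize a
nonlocal perimeter minus a volume term. Such energies, and their decrease under
thresholding, appear in the work of Esedo\={g}lu and Otto \cite{EO} on mean
curvature flow. The comparison of $\mathcal{N}_\alpha$ with the perimeter, in
Step 1 of the proof, is due to Ledoux \cite{Le}.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{compare}]
Evaluate (\ref{stein}) at $X$ and take expectations. Lemma \ref{lemid} gives
\begin{equation}\label{master}
S_k(z)-\PP[X>z]=\E\big[f'(X)\,(k(X)-g(X))\big].
\end{equation}
By (\ref{signs}), the right-hand side is nonnegative under the stated hypotheses
and nonpositive under the reversed ones. Lemma \ref{lemreal}, applied to
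$k_\pm$, gives the cases of equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
\emph{Step 1: the construction.} In Point 1 we may assume $\omega(x)\geq x$, and
we set $\theta=1/2$. In Point 2 we fix $\theta$ with
$\max(\beta-1,0)<\theta<1/(p-1)$. In both cases $\theta<1$.

We choose $z_1<R_1<z_2<R_2<\cdots$ recursively. Put $R_0=1$ and
$B_j:=\exp(\frac12\sum_{i<j}R_i^2)$. Given $z_j$, let
\[
R_j:=(j+1)B_jz_j\quad\text{in Point 1},\qquad
R_j:=e^{\theta z_j^2/2}\quad\text{in Point 2}.
\]
Take $z_j\geq j+B_j+R_{j-1}$ so large that $z_j<R_j\leq e^{\theta z_j^2/2}$. In
Point 1, require also
\begin{equation}\label{omega}
\omega(x)\leq\frac{x^2}{8(j+1)^2B_j^2}\qquad\text{for }x\geq z_j .
\end{equation}
Let $k=R_j^2$ on $(z_j,R_j]$ and $k=1$ elsewhere. This function is admissible.

Put $a_j:=m_k(z_j)$, and let $C$ denote constants that do not depend on $j$. The
definition of $m_k$ gives
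\[
C^{-1}\varphi(z_j)\leq a_j\leq CB_j\varphi(z_j),\qquad
e^{-1/2}\frac{a_j}{R_j^2}\leq\rho_k\leq\frac{a_j}{R_j^2}\ \text{ on }(z_j,R_j],
\]
and $\rho_k(R_j+y)\leq a_je^{-R_jy-y^2/2}$ for $0<y\leq z_{j+1}-R_j$. Since
$S_k(R_j)\leq m_k(R_j)/R_j$, we obtain
\begin{equation}\label{smalltail}
S_k(z_j)\leq2a_j/R_j .
\end{equation}

\emph{Step 2: tails and moments.} In Point 1, (\ref{smalltail}) gives
$S_k(z_j)\leq C\bar\Phi(z_j)/j$. By (\ref{omega}),
$\omega(R_j+y)\leq z_j^2/4+y^2/2$ for $y\geq0$. Hence
\[
\int_{z_j}^{z_{j+1}}e^{\omega}\rho_k\leq2a_je^{z_j^2/4}/R_j\leq Ce^{-z_j^2/4}.
\]
In Point 2, $S_k(z_j)\leq Cz_je^{-(1+\theta)z_j^2/2}=o(\varphi(z_j)^\beta)$, and
\[
\int_{z_j}^{z_{j+1}}x^p\rho_k\leq Ca_jR_j^{p-1}
\leq Cz_je^{-(1-\theta(p-1))z_j^2/2}.
\]
The bounds on both integrals are summable in $j$. On $(-\infty,z_1]$ the density
$\rho_k$ is a multiple of $\varphi$. So the required moments are finite, and so
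is the variance.

\emph{Step 3: Malliavin differentiability.} By Lemma \ref{lemreal}, $q'\leq1$
where $k(q)=1$. On $[0,1/2]$ the function $\mathcal{I}$ is increasing, and
$\mathcal{I}(s)\leq Cs\sqrt{\log(1/s)}$. Thus for large $j$, on the set where
$q\in(z_j,R_j]$,
\[
q'\leq\mathcal{I}(2a_j/R_j)\,e^{1/2}R_j^2/a_j\leq CR_jz_j .
\]
This set has Gaussian measure at most $a_j/R_j$. Its contribution to
$\E[q'(N)^2]$ is therefore at most $Cz_j^3e^{-(1-\theta)z_j^2/2}$, which is
summable. Lemma \ref{lemreal} now provides $X$, with $G=k(X)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
\emph{Proof of Point 1.} We have $\Var[X]=\E[G]\geq1$. By Lemma \ref{lemid}, $X$
has a density $\rho=m/g\leq m$. Since $m'=-x\rho$,
\[
(m/\varphi)'=x(m-\rho)/\varphi\geq0\qquad\text{on }(0,\infty).
\]
Lemma \ref{lemflow} gives $m(0)=\E[X_+]\geq\varphi(0)$. So on $[0,\infty)$ the
ratio $m/\varphi$ is at least $1$, and it increases to a limit
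$\ell'\in[1,\infty]$. We will use
\begin{equation}\label{mS}
m(x)=xS(x)+\int_x^\infty S(y)dy,\qquad
\varphi(x)=x\bar\Phi(x)+\int_x^\infty\bar\Phi(y)dy .
\end{equation}

If $S\leq C\bar\Phi$ for large $x$, then (\ref{mS}) gives $\ell'\leq C$. Thus
$\ell\geq\ell'$. If $\ell'<\infty$, then $\rho\leq\ell'\varphi$ and
$S\leq\ell'\bar\Phi$ on $[0,\infty)$. In that case (\ref{mS}) gives
$xS(x)\geq m(x)-\ell'\bar\Phi(x)/x$, so that $S/\bar\Phi\to\ell'$. Hence
$\ell=\ell'$ always, and the ratio converges when $\ell<\infty$.

If $\ell=1$, then $m=\varphi$ on $[0,\infty)$. So $\rho=\varphi$ and $g=1$
there. Apply (\ref{master}) with $k\equiv1$ and $z=0$. Its left-hand side
vanishes, so (\ref{signs}) forces $g=1$ on the negative half-line as well. Then
(\ref{master}) gives $S=\bar\Phi$.

Now let $\ell=\infty$. If $X_+$ is sub-Gaussian, then
$m(\lambda x)=o(\varphi(x))$ for some $\lambda>1$. Also
$m(x)\leq\lambda xS(x)+m(\lambda x)$. Hence $S/\bar\Phi\to\infty$. If instead
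$G\leq cX^2$ on $\{X>z_0\}$, then $m(y)/y^2\leq c\rho(y)$ for almost every
$y>z_0$. For $x>z_0$, integration by parts gives
\[
S(x)=\frac{m(x)}x-\int_x^\infty\frac{m(y)}{y^2}dy\geq\frac{m(x)}x-cS(x),
\]
and again $S/\bar\Phi\to\infty$. In each of the listed cases, either $X$ is
standard normal or the ratio tends to $\ell>1$. The last assertion follows.

\emph{Proof of Point 2.} By Point 1 and H\"older's inequality,
$\varphi(z)\leq m(z)\leq\|X\|_pS(z)^{1-1/p}$ for $z\geq0$. The rest is
Proposition \ref{counter}.

\emph{Proof of Point 5.} Rescale $\rho_k$ so that $m_k(z)=1$. If $k=s^2$ on
$(z,\infty)$, that half-line has mass $M_s(z)$. If $k=s^2$ on $(-\infty,z]$, that
half-line has mass $M_s(-z)$. Now apply Theorem \ref{compare} with $g_-=a^2$ and
$g_+=b^2$.

\emph{Proof of Point 3.} Take $k=1$ on $(-\infty,z]$ and $k(x)=cx^2$ on
$(z,\infty)$. With the same normalization, $m_k(x)=(z/x)^{1/c}$ for $x>z$. The
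two masses are $\Phi(z)/\varphi(z)$ and $1/((1+c)z)$, and Theorem \ref{compare}
gives the bound.

For optimality, replace $k$ by $1$ on $(R,\infty)$. The new function is bounded,
so Lemma \ref{lemreal} gives an $X$ that satisfies the hypotheses. In the same
normalization the mass beyond $R$ is at most $1/R$. Let $R\to\infty$.

\emph{Proof of Point 4.} Let $p$ be the claimed bound, and put
$f(x):=p\,(\Phi/\varphi)(\min(x,z))$. Take $f'=0$ on $[z,\infty)$. Then
$f'\geq0$ and $f'\in L^1(dx)$. For $x<z$ we have $f'(x)-xf(x)=p$. For $x\geq z$
we have $-xf(x)\leq-zf(z)=p-1$. Therefore
\[
p-\PP[X\geq z]\geq\E[f'(X)-Xf(X)]=\E[f'(X)(1-g(X))]\geq0 .
\]
For optimality, take $b=1$ and let $a\to0$ in the upper bound of Point 5, which
is attained. Then $M_a(z)\to1/z$, and that bound tends to $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shrink}]
Define
\[
J(B):=\frac{\sqrt{2\pi}}{\alpha}\,\mathcal{N}_\alpha(B)-\kappa\gamma(B^c),
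\qquad j(x):=\varphi(x)-\kappa\bar\Phi(x).
\]

\emph{Step 1: the set $A_r$ has low energy.} Let
$\psi(t):=\Phi^{-1}(\gamma(A_t))$. It is finite because $A$ lies in a half-space.
By (F2) it is concave, and $\psi(0)\geq0$. So its right derivative satisfies
$\psi'_+(r)\leq\psi(r)/r$. By (F1), $x:=\psi(r)\geq r$.

Let $Z'$ be an independent copy of $Z$, and $Z_\beta:=Z\cos\beta+Z'\sin\beta$.
The derivative of $Z_\beta$ in $\beta$ is a standard Gaussian vector independent
of $Z_\beta$. Hence for Lipschitz $\chi$,
\[
\E|\chi(Z_\alpha)-\chi(Z)|\leq\alpha\sqrt{2/\pi}\int|\nabla\chi|\,d\gamma .
\]
Take $\chi=(1-\dist(\cdot,A_r)/\varepsilon)_+$ and let $\varepsilon\to0$. The
left-hand side tends to $2\mathcal{N}_\alpha(A_r)$. The integral is at most
$(\gamma(A_{r+\varepsilon})-\gamma(A_r))/\varepsilon$, which tends to
$\varphi(x)\psi'_+(r)$. Thus
\[
J(A_r)\leq\frac{x\varphi(x)}r-\kappa\bar\Phi(x).
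\]
Because $\kappa=r-1/r$, the derivative of the right-hand side in $x$ is
$\varphi(x)(r^2-x^2)/r$. This is nonpositive for $x\geq r$. We conclude that
$J(A_r)\leq j(r)$.

\emph{Step 2: a minimizer, with room to spare.} Let $\mathcal{K}$ be the family
of closed convex sets $K\subset A_r$ with $\gamma(K)\geq\Phi(r')$. It contains
$A_r$. Each member contains the centered ball of radius $r'$, since otherwise it
would lie in a half-space of measure less than $\Phi(r')$.

The gauges of the members are therefore $(1/r')$-Lipschitz. Any sequence of them
has a locally uniformly convergent subsequence. The limit is the gauge of a
closed convex subset of $A_r$, and the indicators converge off its boundary,
which is a null set. So $\mathcal{K}$ is compact in $L^1(\gamma)$. Since $J$ is
continuous in $L^1(\gamma)$, it has a minimizer $K\in\mathcal{K}$, and
$J(K)\leq j(r)$.

We have $j'(x)=(\kappa-x)\varphi(x)$, so $j(r')>j(r)$. By (F3), every set $B$
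with $\gamma(B)=\Phi(r')$ satisfies $J(B)\geq j(r')-o(1)$ as $\alpha\to0$,
uniformly in $B$. Hence $\gamma(K)>\Phi(r')$ for all small $\alpha$.

\emph{Step 3: thresholding.} Let $v:=T_\alpha\one_K$ and
$c_0:=\frac12+\kappa\alpha/(2\sqrt{2\pi})$. Note that
$c_0\geq\Phi(\kappa\alpha/2)$. Suppose that $v<c_0$ somewhere on $K$. As $K$ is
the closure of its interior, $\gamma(K\cap\{v<c_0\})>0$.

The function $v$ is positive, real-analytic and nonconstant, so its level sets
are null. We can therefore choose $0<c\leq c_0$ such that $E:=K\cap\{v<c\}$
satisfies
\[
0<\gamma(E)\leq\gamma(K)-\Phi(r').
\]
By (F2), $K\setminus E=K\cap\{v\geq c\}$ is closed and convex, so it belongs to
$\mathcal{K}$. The symmetry of $T_\alpha$ gives
\[
\mathcal{N}_\alpha(K\setminus E)-\mathcal{N}_\alpha(K)
=\int_E(2v-1)\,d\gamma-\int_ET_\alpha\one_E\,d\gamma
<\frac{\kappa\alpha}{\sqrt{2\pi}}\,\gamma(E).
\]
Thus $J(K\setminus E)<J(K)$, a contradiction. Hence $v\geq c_0$ on $K$.
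\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume $A\neq\R^n$. Put $\kappa:=r-1/r$ and $V(x):=\E[(N-x)_+]$.

\emph{Step 1: comparison with a one-dimensional motion.} Let $\alpha$ and $K$ be
as in Proposition \ref{shrink}, and write $d:=\dist(\cdot,K)$. Given $x\in\R^n$,
let $y$ be its nearest point in $K$. The set
\[
B:=\{w:\ y\cos\alpha+w\sin\alpha\in K\}
\]
has measure at least $\Phi(\kappa\alpha/2)$. For $t\geq0$,
\[
\{w:\ d(x\cos\alpha+w\sin\alpha)\leq t\}
=\big(B-(x-y)\cot\alpha\big)_{t/\sin\alpha}.
\]
By both parts of (F1), this set has measure at least
\[
\Phi\Big(\frac{\kappa\alpha}2+\frac{t-d(x)\cos\alpha}{\sin\alpha}\Big)
=\PP\big[d(x)\cos\alpha+(N-\kappa\alpha/2)\sin\alpha\leq t\big].
\]

Let $U$ vanish on $(-\infty,0]$, with $U''\in C_c^\infty(0,\infty)$ and
$U''\geq0$. Then $U$ is nondecreasing. The last bound and Taylor's formula give
\begin{align*}
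T_\alpha(U\circ d)(x)
&\leq\E\big[U\big(d(x)\cos\alpha+(N-\kappa\alpha/2)\sin\alpha\big)\big]\\
&\leq U(d(x))+\frac{\alpha^2}2\Big[U''(d(x))-(d(x)+\kappa)U'(d(x))\Big]
+C\alpha^3(1+d(x))^3,
\end{align*}
where $C$ depends only on $U$ and $\kappa$.

The function $U\circ d$ is convex and Lipschitz. By Lemma \ref{lemflow},
$\E[T_\alpha(U\circ d)(X)]\geq\E[U(d(X))]$. Also $d(X)\leq|X|$ because $0\in K$,
and $\E|X|^3\leq\E|Z|^3$ by the same lemma and monotone approximation. Hence
\begin{equation}\label{approx}
\E\big[U''(d(X))-(d(X)+\kappa)U'(d(X))\big]\geq-C'\alpha,
\end{equation}
with $C'$ independent of $\alpha$ and $K$. Lemma \ref{lemflow} and (F1) also give
\[
\E[d(X)]\leq\E[d(Z)]\leq V(r').
\]
Finally, $d(X)\geq\dist(X,A)-r$ because $K\subset A_r$.

\emph{Step 2: passing to the limit.} Let $r'\uparrow r$ and $\alpha\to0$ along
sequences for which Proposition \ref{shrink} applies. The variables $d(X)$ are
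dominated by $|X|$. A subsequence therefore converges in law, with first moments,
to some $Y\geq0$. Let $\nu$ be the law of $Y$, and put
\[
\tilde m(y):=\E[(Y+\kappa)\one_{Y>y}],\qquad p:=\PP[Y\geq z-r].
\]
Then $\E[Y]\leq V(r)$. By the portmanteau theorem, $p\geq\PP[\dist(X,A)\geq z]$.

The limit of (\ref{approx}) reads $\int U''d\nu\geq\int U''\tilde m\,dy$. Since
$U''$ is an arbitrary nonnegative test function,
\begin{equation}\label{dens}
d\nu\geq\tilde m\,dy\qquad\text{on }(0,\infty).
\end{equation}
As $d\tilde m=-(y+\kappa)d\nu$, the function $\tilde m(y)/\varphi(y+\kappa)$ is
nonincreasing on $(0,\infty)$.

\emph{Step 3: the one-dimensional estimate.} The left limit of $\tilde m$ at
$z-r$ is at least $(z-1/r)p$. So for $r<x<z$,
\[
\tilde m(x-r)\geq(z-1/r)\,p\,\frac{\varphi(x-1/r)}{\varphi(z-1/r)}
\geq p\Lambda\varphi(x),\qquad
\Lambda:=\frac{(z-1/r)e^{1-z/r}}{\varphi(z)} .
\]
Note that $\Lambda\bar\Phi(z)\leq z\bar\Phi(z)/\varphi(z)\leq1$. Using
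(\ref{dens}) on $(0,z-r)$, and the mass $p$ on $[z-r,\infty)$, we get
\begin{align*}
V(r)\geq\E[Y]
&\geq p\Lambda\int_r^z(x-r)\varphi(x)dx+p(z-r)\\
&\geq p\Lambda\Big(\int_r^z(x-r)\varphi(x)dx+(z-r)\bar\Phi(z)\Big)
=p\Lambda\,(V(r)-V(z)).
\end{align*}
The ratio $V(x)/\varphi(x)=\int_0^\infty ye^{-xy-y^2/2}dy$ is decreasing. Hence
$V(z)/V(r)\leq e^{-(z^2-r^2)/2}$, and (\ref{expl}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vector}]
The set $A:=\{f\leq m_f\}$ is closed and convex. It has measure at least $1/2$,
by (F4) when $m_f$ is the mean. Also $f\leq m_f+\dist(\cdot,A)$.

Apply (\ref{expl}) with $r:=(z^2-4\log z)^{1/2}$, which lies in $(1,z)$ for
$z\geq2$. Then $e^{-(z^2-r^2)/2}=z^{-2}$ and
$z/r-1=2z^{-2}\log z+o(z^{-2})$. So the right-hand side of (\ref{expl}), divided
by $\bar\Phi(z)$, is
\[
1+\frac{2\log z+3+o(1)}{z^2}\qquad\text{as }z\to\infty .
\]
This ratio is a continuous function of $z\in[2,\infty)$ alone, which gives the
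universal constant $C$.
\end{proof}

\section{Deviations for suprema of fields and for polymers}\label{APPL}

\subsection{Suprema}

Let $(Z_t)$ be a bounded centered Gaussian field on a countable index set. Let
$\sigma^2:=\sup_t\Var[Z_t]>0$, and let $M$ be the median of $\sup_tZ_t$. The
inequality of Borell, Sudakov and Tsirelson states that
$\PP[\sup_tZ_t>M+\sigma z]\leq\bar\Phi(z)$. It extends as follows.

\begin{corollary}
Let $(X_t)$ be a centered field with $X_t\in\DD$. Assume that for every finite
linear combination, the variable $G$ attached to $\sum\xi_tX_t$ is at most
$\Var[\sum\xi_tZ_t]$. Then for $z\geq2$,
\[
\PP\Big[\sup_tX_t>M+\sigma z\Big]
\leq\Big(1+\frac{C\log z}{z^2}\Big)\bar\Phi(z).
\]
\end{corollary}

\begin{proof}
The median of a finite maximum of the $Z_t$ is at most $M$. By monotone
convergence we may therefore assume that the index set is finite.

Let $\Sigma$ be the covariance matrix of $(Z_t)$. If $\Sigma\xi=0$, then
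$\Var[\xi\cdot X]\leq0$. So $X=\Sigma^{1/2}X'$, where $X':=\Sigma^{-1/2}X$ is
defined with the pseudo-inverse. The matrix attached to $X'$ satisfies
$\Gamma\preceq\Id$. Apply Theorem \ref{vector} to $X'$ and the convex
$1$-Lipschitz function $f(x)=\sigma^{-1}\max_t(\Sigma^{1/2}x)_t$.
\end{proof}

\subsection{The polymer}

Let $u(t)$ be the partition function of the Brownian polymer in
\cite[Section 5]{V}. Assume that the spatial covariance $Q$ of the environment
is deterministic, with $0<a^2\leq Q\leq b^2$. It is shown there that
\[
Y:=t^{-1/2}\big(\log u(t)-\E[\log u(t)]\big)
\]
satisfies $a^2\leq G\leq b^2$. Hence $a^2t\leq\Var[\log u(t)]\leq b^2t$, and
Point 5 of Theorem \ref{scalar} bounds $\PP[Y>z]$ from both sides for all $t>0$
and all $z$. As $z\to\infty$, these bounds are equivalent to $\bar\Phi(z/a)$ and
$\bar\Phi(z/b)$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lemid}]
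Let $\eta$ be continuous with compact support. Formula (\ref{ibp}) with
$u'(x)=\int_{-\infty}^x\eta$, together with Fubini's theorem, gives
\[
\int\eta g\,d\mu=\E\Big[X\int_{-\infty}^X\eta\Big]=\int\eta\,m\,dx .
\]
So $g\,d\mu=m\,dx$. If $f'\in L^1(dx)$, then since $m$ is bounded and $X$ is
centered,
\[
\E[f'(X)g(X)]=\int f'm\,dx=\E[X(f(X)-f(-\infty))]=\E[Xf(X)].
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemflow}]
For $0<\alpha<\pi/2$, the function $u_\alpha:=T_\alpha u$ is smooth and convex.
Its first and second derivatives are bounded, locally u\-ni\-formly in $\alpha$,
and $\partial_\alpha u_\alpha=\tan\alpha\,(\Delta u_\alpha-x\cdot\nabla u_\alpha)$.
By (\ref{ibp}),
\[
\frac{d}{d\alpha}\E[u_\alpha(X)]
=\tan\alpha\;\E\big[\mathrm{tr}\big((\Id-\Gamma)\nabla^2u_\alpha(X)\big)\big].
\]
The Hessian is symmetric and positive semidefinite, so this derivative has the
asserted sign. Continuity at the endpoints holds because $u$ is Lipschitz.
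\end{proof}

\begin{proof}[Proof of Lemma \ref{lemreal}]
The density $\rho_k$ is locally bounded and locally bounded away from zero. So
$q$ is a locally Lipschitz increasing bijection. Differentiating $F_k(q)=\Phi$
gives the formula for $q'$.

Let $X$ have law $\mu_k$. Then $\E[k(X)]=\int m_k\,dx=\E[X^2]<\infty$, and
integration by parts gives (\ref{ibp}) with $\Gamma=k(X)\geq1$. Fix $x$, and
define $y$ by $\bar\Phi(y)=S_k(x)$. By Lemma \ref{lemflow},
\[
m_k(x)=\E[(X-x)_+]+xS_k(x)\geq\E[(N-x)\one_{N>y}]+x\bar\Phi(y)=\varphi(y).
\]
Thus $m_k\geq\mathcal{I}(S_k)$, which is the inequality $q'\leq k(q)$.

If $\E[q'(N)^2]<\infty$, then $X=q(W(h))$ belongs to $\DD$. Its chaos expansion
involves only $W(h)$. So $G$ is a function of $W(h)$, hence of $X$. By Lemma
\ref{lemid}, $G=g(X)=(m_k/\rho_k)(X)=k(X)$.

Finally, if $a^2\leq k\leq b^2$, apply this to $k(a\,\cdot)/a^2$. Its law has
finite variance and its map $q$ is Lipschitz. Multiply the resulting variable by
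$a$.
\end{proof}

\end{document}
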